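\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\gr}{\widetilde{gr}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Er}{\underline{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{Arbitrarily long differentials in the anti-diagonal spectral sequence of a branched double-cover}
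\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tweedy proved that every page of the Seidel--Smith spectral sequence from fixed-point symplectic Khovanov cohomology to $\HF(\Sigma(K)\#(S^2\times S^1))$ is an invariant of the knot $K$. We show that there is no page at which this sequence collapses for all knots. For each $m$ we construct knots of bridge number at most $9m+1$ whose spectral sequence has, over every field, a nonzero differential $d_k$ with $k\geq m$. We also show that the filtration induced on a single $\Spinc$ summand of $\HF$ can be arbitrarily wide.
\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot and let $\Sigma(K)$ be its branched double-cover. Ozsv\'ath and Szab\'o \cite{os:bc} related the Heegaard Floer group $\HF(\Sigma(K))$ of \cite{os:disk} to Khovanov homology by means of the cube of resolutions. A second relation comes from the symplectic Khovanov cohomology of Seidel and Smith \cite{ss:1}. The variety in which that theory is defined carries an involution, and Floer cohomology in the fixed locus gives a group $Kh_{symp,inv}(K)$ \cite{ss:2}.

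By work of Manolescu \cite{cm}, the fixed locus is the complement of a divisor $\nabla$, the anti-diagonal, in a symmetric product of a punctured surface, and the fixed Lagrangians are Heegaard tori for $\Sigma(K)\#(S^2\times S^1)$. Intersections with $\nabla$ therefore filter the Heegaard Floer complex. Tweedy \cite{et:1} described this filtration by a function $\rho$ on generators, which drops by two for each intersection with $\nabla$. His main theorem is that, in each torsion $\Spinc$ structure, the $\rho$-filtered chain homotopy type is a knot invariant. Hence so are the pages $E_k$, $k\geq1$, of the resulting spectral sequence, which runs from a summand of $Kh_{symp,inv}(K)$ to $\HF(\Sigma(K)\#(S^2\times S^1))$. We number the pages so that $d_k$ lowers $\rho$ by $2k$. The sequel \cite{et:2} constructs a reduced sequence $\Er_k$, which converges to $\HF(\Sigma(K))$ and satisfies $E_k\cong\Er_k\oplus\Er_k$ over a field.

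The invariance theorem leaves open how many different invariants the pages provide. Seidel and Smith suggested that $E_1=E_\infty$ for all knots; see also \cite{hls}. Tweedy calls a knot \emph{$\rho$-degenerate} if $E_1=E_\infty$ and, in addition, the induced filtration is constant on each nonzero $\Spinc$ summand of $\HF$. In \cite{et:2} he proved that two-bridge knots are $\rho$-degenerate, and conjectured that all knots are. An annular version of the filtration was studied more recently in \cite{hmr}.

We show that the collapse statement is false in every characteristic, and that it stays false when $E_1$ is replaced by any later page.

\begin{thm}\label{thm:main}
Let $m\geq 1$. There are knots $K_N$ of bridge number at most $9m+1$, $\Spinc$ structures $\s_N$ on $\Sigma(K_N)$, and a constant $C>0$, such that the following hold for all $N\geq C$ and over every field.
\begin{enumerate}[(i)]
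\item The $\s_N$-summand of $\Er_m(K_N)$ is nonzero in a Maslov degree whose distance from the support of $\HF(\Sigma(K_N),\s_N)$ is at least $(6m-2)N-C$.
\item Both the reduced and the unreduced spectral sequence of $K_N$ have a nonzero differential $d_k$ with $k\geq m$.
\end{enumerate}
\end{thm}

Thus infinitely many of the invariants $E_k$ are distinct, and no single page is even comparable in size to Heegaard Floer homology.

\begin{cor}\label{cor:ratio}
For every $m\geq1$ and every field, the ratio $\dim E_m(K)/\dim E_\infty(K)$ is unbounded as $K$ ranges over all knots.
\end{cor}

The second condition in the definition of $\rho$-degeneracy also fails by an arbitrarily large amount, for the same knots.

\begin{thm}\label{thm:width}
If $m\geq2$, then $K_N$ and $C$ can be chosen so that, for $N\geq C$ and over every field, the filtration induced by $\rho$ on some $\Spinc$ summand of $\HF(\Sigma(K_N))$ has two nonzero graded pieces whose levels differ by at least $3m(3m-1)N-C$.
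\end{thm}

The proof starts from a small diagram with loose ends. It contains two generators $\bx,\by$ joined by a polygon which meets $\nabla$ exactly $m$ times. We close this diagram up to a knot by arcs which spiral about $2N$ times around it. A winding number estimate shows that the extension of $\bx$ appears in no boundary, so that it gives a nonzero class in $\Er_m$. Upstairs, the spiral is a $\pm1/N$ surgery, and the surgery formula shows that $\HF$ vanishes in the degree of this class. The only moduli space we have to count is that of the polygon.

Several ingredients are borrowed. The polygon meets $\nabla$ by the mechanism of the schematic example in \cite[Section 4]{et:1}. The coordinates that we add to $\bx$ are modelled on Manolescu's distinguished generator for a braid closure \cite{cm} and on the contact generator of Honda, Kazez and Mati\'c \cite{hkm}. Branched covers of tangles are treated as sutured manifolds by Grigsby and Wehrli \cite{gw}, and the effect of repeated boundary twisting on Floer homology is studied through surgery by Hedden and Mark \cite{hm}.

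\section{Topological preliminaries}

All closed three-manifolds in this section are rational homology spheres. Coefficients are in $\Z$ unless a field is mentioned.

\subsection{Domains}

Let $\bu,\bu'$ be generators of a pointed Heegaard diagram, with surface $\Sigma$, for a manifold $Y$. Joining $\bu$ to $\bu'$ along the $\alpha$ curves and returning along the $\beta$ curves gives a cycle $\epsilon(\bu,\bu')$. Its class in $H_1(Y)$ measures the difference between the $\Spinc$ structures $\s(\bu)$ and $\s(\bu')$. When these agree, there is a unique domain $\DD=\DD(\phi)$ of a class $\phi\in\pi_2(\bu,\bu')$ avoiding the basepoint. Our convention is that the $\alpha$ part of $\partial\DD$ runs from $\bu$ to $\bu'$. With the opposite convention, all planar pictures below should be reflected.

Classes counted by the differential have non-negative domains. The Maslov index is given by formulas of Lipshitz \cite{lip} and Rasmussen \cite[Section 9]{ras}:
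\begin{equation}\label{eq:index}
\mu(\phi)=e(\DD)+n_{\bu}(\DD)+n_{\bu'}(\DD)=\phi\cdot\Delta+2e(\DD).
\end{equation}
Here $e$ is the Euler measure, $n_\bu$ is the sum of the average local multiplicities at the points of $\bu$, and $\Delta$ is the diagonal of the symmetric product. An embedded polygon with convex corners, containing no other point of the two generators, is counted with coefficient $\pm1$ \cite[Section 9]{ras}.

\subsection{Knot Floer homology and surgery}

Let $\gamma\subset Y$ be a null-homologous knot. Write $\HFK(\gamma,\ft,j)$ for its knot Floer homology in $\ft\in\Spinc(Y)$ and Alexander grading $j$. By \cite{os:knot}, this group vanishes when $|j|$ exceeds the genus, and
\begin{equation}\label{eq:conj}
\HFK(\gamma,\ft,j)\cong\HFK(\gamma,\overline{\ft},-j).
\end{equation}

\begin{thm}[{\cite[Theorem 1.5]{ju:1}, \cite[Proposition 5.4]{ju:2}}]\label{thm:juhasz}
Let $M$ be the sutured manifold complementary to a genus $g$ Seifert surface for $\gamma$. There is a map $f:\Spinc(M)\to\Spinc(Y)$, affine over the inclusion-induced map $H_1(M)\to H_1(Y)$, such that
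\[
\HFK(\gamma,\ft,g)\cong\bigoplus_{f(\mathfrak{c})=\ft}SFH(M,\mathfrak{c}).
\]
\end{thm}

We identify the $\Spinc$ structures on $Y$ and on the surgeries $Y_{\pm1/N}(\gamma)$ by restricting them to the complement of $\gamma$.

\begin{lem}\label{lem:cone}
Suppose that $b\geq1$ and that $\HFK(\gamma,\ft,j)=0$ for $|j|>b$. Then, over any field, the degrees in which $\HF(Y_{\pm1/N}(\gamma),\ft)$ is nonzero lie in an interval of length $Nb(b-1)+C$, where $C$ depends on neither $N$ nor the field.
\end{lem}

\begin{proof}
Put $q=\pm N$. We use the hat version of the rational surgery formula \cite[Theorems 1.1 and 6.1]{os:rat}, one $\Spinc$ structure at a time (compare \cite{hl}). It identifies the integral group, with its relative grading, with the homology of the mapping cone of
\[
\bigoplus_{k\in\Z}\big(k,\widehat A_{\lfloor k/q\rfloor}\big)\longrightarrow\bigoplus_{k\in\Z}(k,\widehat B),\qquad (k,a)\longmapsto(k,v(a))+(k+1,h(a)).
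\]
Here $\widehat A_j$ and $\widehat B$ are finitely generated subquotients of $CFK^\infty(Y,\gamma,\ft)$. In the grading inherited from that complex, $v:\widehat A_j\to\widehat B$ preserves degree and $h$ lowers it by $2j$. So the grading shifts of $(k,\widehat B)$ and $(k+1,\widehat B)$ in the cone differ by $2\lfloor k/q\rfloor$.

By hypothesis, $v$ is a quasi-isomorphism for $j\geq b$ and $h$ is one for $j\leq -b$. Cancelling these leaves a finite zigzag with $N$ copies of $\widehat A_j$ for each $|j|<b$. Moving from its middle to either end, the shifts change monotonically, in the same direction for both ends, by a total of at most $N\sum_{j=1}^{b-1}2j=Nb(b-1)$. This gives the bound over $\Z$. The universal coefficient theorem increases it by at most one.
\end{proof}

\subsection{Dehn twists and the absolute grading}

Huang and Ramos \cite{hr} associate an oriented plane field $\xi(\bu)$ to each generator $\bu$. It is tangent to the levels of the Morse function, except in standard balls around the flow lines through $\bu$ and the basepoint. They show that it determines the absolute grading $\gr(\bu)$ through Gompf's invariant $\theta$ \cite{gompf}. In particular, if a cobordism $W$ has an almost complex structure which induces $\xi(\bu)$ on the incoming end and $\xi(\bu')$ on the outgoing end, then
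\begin{equation}\label{eq:shift}
\gr(\bu')-\gr(\bu)=\tfrac14\big(c_1^2(W)-2\chi(W)-3\sigma(W)\big).
\end{equation}

We also use two properties of the correction term \cite{os:abs}. First, $\HF(Y,\s)$ has positive rank in degree $d(Y,\s)$. Second, across a negative-definite two-handle cobordism $W$ with $\Spinc$ structure $\ft$, the correction term increases by at least $(c_1(\ft)^2+b_2(W))/4$.

\begin{lem}\label{lem:twist}
Let $\h_0$ be a pointed Heegaard diagram for $Y_0$, and let $F\subset\Sigma$ be a subsurface which misses the basepoint and has connected boundary $\gamma$. Let $\bu$ be a generator with no point on $\gamma$ and with $\nu$ points in $F$, and define $g$ by $\chi(F)+2\nu=1-2g$. Apply $N$ Dehn twists along $\gamma$, all of one sign, to the $\beta$ curves. Let $Y_N$ be the resulting manifold, and let $\s_N$ and $\gr_N$ be the $\Spinc$ structure and degree of $\bu$ in the new diagram. Then $Y_N$ is $\pm1/N$ surgery on $\gamma\subset Y_0$, the structure $\s_N$ corresponds to $\s_0$, and
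\[
\big|\gr_N-d(Y_N,\s_N)\big|\geq Ng(g-1)-C
\]
for a constant $C$ independent of $N$.
\end{lem}

\begin{proof}
Since $\gamma$ bounds $F$, its surface framing is its Seifert framing. This gives the surgery description. Let $A$ be a thin annulus around $\gamma$. The plane field $\xi(\bu)$ is horizontal on a collar $A\times[-1,1]$. Passing from $N$ to $N+1$ reglues the two halves of this collar by a Dehn twist, and leaves the plane field unchanged elsewhere. So the $\s_N$ correspond.

The manifolds $Y_N$ and $Y_{N+1}$ are the ends of a cobordism $W$ with one two-handle, attached along $\gamma$ with framing $-1$. Which end is incoming depends only on the sign of the twist. We can build $W$ from a product cobordism by replacing $A\times[-1,1]\times[0,1]$ with the Lefschetz fibration over $[-1,1]\times[0,1]$ that has fiber $A$ and one vanishing cycle $\gamma$. Making the fibers complex gives an almost complex structure on $W$ which induces our plane fields on both ends.

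The value of $c_1(W)$ on the capped-off surface $\widehat F$ is, up to sign, the rotation number of $\gamma$ (compare \cite[Proposition 2.3]{gompf}). This is the Euler number of $\xi(\bu)|_F$ relative to the tangent field of $\gamma$. Each point of $\bu$ in $F$ adds $2$ to the Euler number $\chi(F)$ of $TF$, as in \cite[Proposition 7.5]{os:disk2}, so the value is $\pm(2g-1)$. Since $\widehat F^2=-1$, formula \eqref{eq:shift} shows that the degree of $\bu$ changes across $W$ by
\[
\tfrac14\big(1-(2g-1)^2\big)=-g(g-1).
\]
Adding a multiple of the Poincar\'e dual of $\widehat F$ gives a $\Spinc$ structure on $W$ with the same restrictions to the ends and with $c_1^2=-1$. So the correction term does not decrease across $W$. Therefore $\gr-d$ drops by at least $g(g-1)$ across each of the $N$ cobordisms, and they all point in the same direction.
\end{proof}

\section{The anti-diagonal filtration}

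\subsection{Reduced fork diagrams}\label{sec:fork}

Fix $2n+2$ points in $\C$. Let $\alpha_0,\dots,\alpha_n$ be disjoint arcs joining them in pairs, and let $\beta_0,\dots,\beta_n$ be a second such family, transverse to the first. Letting the $\alpha$ arcs pass under the $\beta$ arcs gives an $(n+1)$-bridge diagram, which we assume represents a knot $K$. After an orientation-preserving diffeomorphism of the plane, this is the fork diagram of a braid in the sense of \cite{et:1}. It is \emph{reducible} in the sense of \cite{et:2} if $\alpha_0$ and $\beta_0$ share an endpoint which lies in the unbounded component of the complement of the other arcs.

Let $\pi:\Sigma\to\C\cup\{\infty\}$ be the double cover branched at the $2n+2$ points, and let $\iota$ be its deck transformation. A hat denotes the preimage of an arc. For a reducible diagram, the curves $\widehat\alpha_i,\widehat\beta_i$ with $i\geq1$ and a basepoint over $\infty$ form a Heegaard diagram for $\Sigma(K)$. Its base region contains both points over $\infty$. The anti-diagonal $\nabla\subset\Sym^n(\Sigma)$ consists of the tuples which contain a pair $\{q,\iota(q)\}$.

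We use the reduced theory of \cite{et:2}, and omit the underlines from its functions $R$ and $\rho=R-\gr$. For $\phi\in\pi_2(\bu,\bu')$ avoiding the basepoint,
\begin{equation}\label{eq:R}
R(\bu)-R(\bu')=\mu(\phi)+2\,\phi\cdot\nabla .
\end{equation}
The differential $\widehat\partial$ does not raise $\rho$, so it lowers $R$ by at least one. Over a field, the resulting pages satisfy
\begin{equation}\label{eq:pages}
E_k(K)\cong\Er_k(K)\oplus\Er_k(K),\qquad \Er_k(K\#K')\cong\Er_k(K)\otimes\Er_k(K')
\end{equation}
for $k\geq1$ \cite[Section 1]{et:2}.

\subsection{Computing $R$ from a domain}

The boundary of $\phi$ projects to a loop of configurations $\{z_1,\dots,z_n\}$ of distinct points in $\C$. Let $w(\phi)$ be the winding number of $\prod_{i<j}(z_i-z_j)^2$ along this loop. Products of arcs are contractible, so we may compute $w(\phi)$ using any path from $\pi(\bu)$ to $\pi(\bu')$ along the $\alpha$ arcs, followed by any return path along the $\beta$ arcs.

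\begin{lem}\label{lem:R}
If $\phi\in\pi_2(\bu,\bu')$ avoids the basepoint, then $R(\bu)-R(\bu')=w(\phi)+2e(\DD(\phi))$.
\end{lem}

\begin{proof}
Regard $\prod_{i<j}(z_i-z_j)^2$ as a rational function on $\Sym^n(\Sigma)$. It vanishes to first order along $\Delta$. It vanishes to second order along $\nabla$, because at a general point of $\nabla$ one difference $z_i-z_j$ is a local coordinate. Its poles lie along the two divisors of tuples containing a point over $\infty$, and $\phi$ has intersection number zero with both. Hence $w(\phi)=\phi\cdot\Delta+2\,\phi\cdot\nabla$. Now apply \eqref{eq:index} and \eqref{eq:R}.
\end{proof}

\section{A family of fork diagrams}

Fix $m\geq1$ and put $g=3m$.

\subsection{The local picture}

Let $\Pi$ be a regular $4m$-gon in the interior of the closed unit disk $\disk$. Number its sides counterclockwise, with indices modulo $4m$. For each $i\equiv1,2\pmod4$, draw a chord of $\Pi$ parallel and close to the $i$th side. Now prolong all sides and chords very slightly beyond $\Pi$. Call the prolonged sides $\ell_i$ and the prolonged chords $\ell_i'$.

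Segments with odd index are $\alpha$ arcs and segments with even index are $\beta$ arcs. There are $g$ of each kind. The only crossings are
\[
\ell_i\cap\ell_{i+1},\qquad \ell'_i\cap\ell_{i\pm1},\qquad \ell'_{4k+1}\cap\ell'_{4k+2}.
\]
They all lie in $\Pi$, and the $m$ crossings of the last kind lie in its interior.

As branch points in $\disk$ we take the $4g$ endpoints of the segments and one more point $o$, away from $\Pi$ and the segments. The double cover $F$ of $\disk$ has genus $2g$ and a single boundary circle $\gamma$. The polygon has two disjoint lifts $\Pi^+$ and $\Pi^-$, which we call sheets.

We call the lifts of the segments \emph{local curves}. A \emph{local generator} is a $g$-tuple of intersection points of local curves, with one point on each curve. Let $G$ be the quotient of $H_1(F)$ by the classes of the local curves. For local generators, write $\bz\sim\bz'$ if $\epsilon(\bz,\bz')=0$ in $G$.

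We single out three local generators. Each contains the lifts to $\Pi^-$ of the $m$ interior crossings.
\begin{itemize}
\item The other points of $\bx$ are the vertices of $\Pi^+$ at which its $\alpha$ sides begin.
\item The other points of $\by$ are the vertices of $\Pi^+$ at which its $\alpha$ sides end.
\item For $m\geq2$, we obtain $\bw$ from $\by$ by moving the point over $\ell_3\cap\ell_4$ to $\Pi^-$.
\end{itemize}
Thus $\Pi^+$ is a domain from $\bx$ to $\by$.

\begin{lem}\label{lem:local}
The local curves are linearly independent in $H_1(F)$, and $G$ is free. The equivalence class of $\bx$ is $\{\bx,\by\}$, and that of $\bw$ is $\{\bw\}$.
\end{lem}

\begin{proof}
Join each branch point $q$ to $\Pi$, using the prolongation of its segment if $q\neq o$. The preimage of this path is an edge $e_q$ from $\Pi^+$ to $\Pi^-$. The surface $F$ deformation retracts to the union of the two sheets and these edges, so
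\[
H_1(F)=\Big\{\sum n_qe_q:\sum n_q=0\Big\}.
\]
A segment $\ell$ with endpoints $q,q'$ lifts to $\pm(e_q-e_{q'})$. These classes are independent, and $G$ embeds in the free abelian group with one generator $e_\ell$ for each segment and one generator $e_o$.

The coefficient of $e_\ell$ in $\epsilon(\bz,\bz')$ is $0$ if the points of $\bz$ and $\bz'$ on $\widehat\ell$ lie on the same sheet, and $\pm1$ otherwise. So $\bz\sim\bz'$ exactly when the two generators use the same sheet on every segment.

For $\bx$, the segments using $\Pi^+$ cross in a cycle of length $4m$, which has two perfect matchings. Those using $\Pi^-$ cross in disjoint pairs. For $\bw$, the segments using $\Pi^+$ cross in a path. Those using $\Pi^-$ form the path $\ell_1',\ell_2',\ell_3,\ell_4,\ell_5',\ell_6'$ together with disjoint pairs. A path has at most one perfect matching.
\end{proof}

\subsection{Closing the picture}\label{sec:close}

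For $0\leq j\leq 2g$ put $\theta_j=2\pi j/(2g+1)$, and add the branch point $v_j=2e^{i\theta_j}$. Given $N\geq0$, put $T=2N+1/(4g+2)$. From $v_j$ we draw an $\alpha$ arc $a_j$ and a $\beta$ arc $b_j$. In the annulus $1\leq|z|\leq2$ they are
\[
a_j(r)=re^{i\theta_j},\qquad b_j(r)=re^{i\theta_j+2\pi iT(2-r)},\qquad 1\leq r\leq 2 .
\]
So $a_j$ is radial, and $b_j$ makes $T$ counterclockwise turns on its way inward.

Continue the $a_j$ inside $\disk$, disjointly from each other and from the $\alpha$ segments, so that they end at $o$ and at the $2g$ endpoints of the $\beta$ segments. Continue the $b_j$ in the same way, with $\alpha$ and $\beta$ exchanged. We take these continuations to be in general position and independent of $N$.

Any assignment of endpoints can be realized. We choose one for which the link leaves $o$, runs alternately through all the $\beta$ and $\alpha$ segments by way of the paths $a_j\cup b_j$, and then returns to $o$. The result is a knot $K_N$ with $3g+1=9m+1$ bridges. The continuations will be specified further in Lemma~\ref{lem:sep}.

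The diagram is reducible, with $a_0$ and $b_0$ as the omitted arcs. Let $\h_N$ be the reduced Heegaard diagram for $Y_N=\Sigma(K_N)$. Its surface is $\Sigma=F\cup_\gamma F'$, where $F'$ has genus $g$. Two full turns downstairs lift to one Dehn twist along $\gamma$. So, up to isotopy, $\h_N$ is obtained from $\h_0$ as in Lemma~\ref{lem:twist}. In particular, the classes of the curves in $H_1(\Sigma)=H_1(F)\oplus H_1(F')$ do not depend on $N$.

An \emph{outer generator} is a $2g$-tuple of intersection points in $F'$, with one point on each $\widehat a_j$ and each $\widehat b_j$ for $j\geq1$. One example is $\bv=\{v_1,\dots,v_{2g}\}$. A local generator $\bz$ and an outer generator $\bn$ together form a generator $\bz\bn$ of $\h_N$.

We record two facts about $\h_N$. Call a cycle \emph{short} if it consists of at most one embedded arc from each attaching curve.

\begin{lem}\label{lem:diagram}
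\begin{enumerate}[(i)]
\item The homology classes of short cycles lie in a finite set independent of $N$. For short cycles in $F'$, this set is also independent of the continuations.
\item For $N\geq1$, every region which is not the base region and does not meet $F$ has Euler measure zero. The number and the Euler measures of the regions meeting $F$ are independent of $N$, and these measures add up to $1-4g$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H_1(F')$ is spanned by the lifts of arcs which join the $v_j$ through $|z|>2$, and $H_1(F)$ is spanned by curves in $F$. A short cycle meets these fixed curves a bounded number of times. This proves (i).

In the coordinates $(\arg z,|z|)$, the $a_j$ and $b_j$ form two families of parallel lines. So the bounded faces which miss $\disk$ are parallelograms, and they lift to four-sided regions. The faces meeting $\disk$ keep their combinatorial type as $N$ grows. The unbounded face has $4g$ corners and contains $v_0$, so it lifts to a disk with $8g$ corners and Euler measure $1-2g$. The remaining measure is $\chi(\Sigma)-(1-2g)=1-4g$.
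\end{proof}

\subsection{Separating the $\Spinc$ structures}

We now choose the continuations so that inequivalent local generators remain in different $\Spinc$ structures after the picture is closed.

\begin{lem}\label{lem:sep}
One can choose the continuations, an odd prime $p$ larger than the number of local generators, and a homomorphism $\lambda:H_1(\Sigma)\to\Z/p$ vanishing on all attaching curves, with the following property. For every $N$, every outer generator $\bn$, and all local generators $\bz,\bz'$,
\[
\lambda\big(\epsilon(\bz'\bn,\bz\bv)\big)=0\quad\Longrightarrow\quad\bz'\sim\bz .
\]
In particular, $\s(\bz'\bn)=\s(\bz\bv)$ implies $\bz'\sim\bz$.
\end{lem}

\begin{proof}
Start with any continuations as in Section~\ref{sec:close}. The arcs $\widehat a_j\cap F'$ and $\widehat b_j\cap F'$ are homotopic through arcs with endpoints on $\gamma$, and for $1\leq j\leq 2g$ the former cut $F'$ into a disk. So, with suitable orientations,
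\[
[\widehat a_j]=A_j+A_j',\qquad[\widehat b_j]=B_j+A_j',
\]
where $A_j,B_j\in H_1(F)$ and $A'_1,\dots,A'_{2g}$ is a basis of $H_1(F')$.

Choose a disk $D_\alpha\subset\disk$ which meets $\partial\disk$ in an arc, contains all the arcs $a_j\cap\disk$, and misses the $\alpha$ segments. It contains $2g+1$ branch points, so its preimage $F_\alpha$ has genus $g$. Closing the arcs $\widehat a_j\cap F$, $j\geq1$, along $\partial F_\alpha$ gives a basis $A_j^0$ of $H_1(F_\alpha)$, while closing them along $\gamma$ gives the $A_j$. The difference is a lift of the boundary of $\disk\setminus D_\alpha$, which is homologous to a signed sum of the local $\alpha$ curves. Hence $A_j=A_j^0$ in $G$.

The map $H_1(F_\alpha)\to G$ is nonzero. Indeed, $H_1(F_\alpha)$ and the local $\alpha$ curves span a group of rank $3g$, whereas all the local curves span a group of rank $2g$. Define $D_\beta$ and $F_\beta$ similarly; the same statements hold for them.

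Since $G$ is free, there is a homomorphism $\lambda_0:G\to\Z$ which is nonzero on $H_1(F_\alpha)$, on $H_1(F_\beta)$, and on each of the finitely many nonzero classes $\epsilon(\bz',\bz)$. Let $\lambda_1:H_1(F')\to\Z$ be the coefficient of $A_1'$. Represent each $\epsilon(\bn,\bv)$ by a short cycle in $F'$. By Lemma~\ref{lem:diagram}(i), there are positive integers $L_0,L_1$, independent of $N$ and of any later change in the continuations, with
\[
|\lambda_0(\epsilon(\bz',\bz))|<L_0,\qquad|\lambda_1(\epsilon(\bn,\bv))|<L_1 .
\]
Take an odd prime $p>L_0L_1$, larger than the number of local generators, such that $\lambda_0$ remains nonzero modulo $p$ on $H_1(F_\alpha)$ and on $H_1(F_\beta)$.

By a theorem of A'Campo \cite{ac} (see also \cite{bm}), the pure braid group of $D_\alpha$ acts on $H_1(F_\alpha)$ through the whole level two congruence subgroup of $Sp(2g,\Z)$. That subgroup surjects onto $Sp(2g,\Z/p)$, which acts transitively on nonzero linear forms. So we can apply a pure braid in $D_\alpha$ to the $a_j$, and another in $D_\beta$ to the $b_j$, to arrange that
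\[
\lambda_0(A_j)\equiv\lambda_0(B_j)\equiv-L_0\lambda_1(A_j')\pmod p\qquad(1\leq j\leq2g).
\]
Pure braids preserve the endpoints, so $K_N$ is still a knot.

Let $\lambda$ be $\lambda_0+L_0\lambda_1$ modulo $p$. It vanishes on all attaching curves. The integer
\[
\lambda_0(\epsilon(\bz',\bz))+L_0\lambda_1(\epsilon(\bn,\bv))
\]
has absolute value less than $p$. If it vanishes modulo $p$, then it is zero, and $L_0$ divides its first term. That term is then zero, so $\bz'\sim\bz$.
\end{proof}

These choices are fixed from now on. We write $O(1)$ for a quantity bounded independently of $N$ and of the generators involved.

\section{Long differentials}

\subsection{Gradings in the spiral}

Let $N\geq1$. Define the \emph{depth} of a point $z$ of the annulus to be $T(2-|z|)$, and give the points of $\disk$ depth $T$. For a generator $\bu$, let $k_j$ be the depth of the projection of its point on $\widehat b_j$. This is the number of turns that $b_j$ makes in the annulus before it reaches that point. Put
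\[
s=\sum_{j=1}^{2g}k_j,\qquad S=\sum_{i\neq j}\min(k_i,k_j),
\]
where the second sum is over ordered pairs. Note that $S\leq(2g-1)s$.

We first prove an exact inequality for generators that split into local and outer parts.

\begin{lem}\label{lem:shallow}
If $\s(\bz\bn)=\s(\bz\bv)$, then $R(\bz\bn)\leq R(\bz\bv)$.
\end{lem}

\begin{proof}
Let $\phi\in\pi_2(\bz\bn,\bz\bv)$ avoid the basepoint and have domain $\DD$. We parametrize its projected boundary loop as follows. The points of $\pi(\bz)$ stay fixed. The points $z_j$ start at $v_j$ and run along the $b_j$ at a common speed, and $z_j$ stops after $k_j$ turns. They then return radially to the circle $|z|=2$, at constant speeds and arriving together. The resulting cycle winds $s$ times around every point of $\disk$.

Suppose that $k_i\geq k_j$, so that $|z_i|\leq|z_j|$ throughout. Write
\[
z_j-z_i=z_j\,(1-z_i/z_j).
\]
The argument of the first factor increases by $2\pi k_j$. The second factor stays in the right half-plane. Its initial and final values are $1-e^{i\vartheta_0}$ and $1-e^{i\vartheta_1}$ with $\vartheta_0,\vartheta_1\in(0,2\pi)$, so its argument increases by $(\vartheta_1-\vartheta_0)/2$. Now $\vartheta_1$ is the residue modulo $2\pi$ of the positive number $\vartheta_0+2\pi(k_i-k_j)$. Hence this increase is at most $\pi(k_i-k_j)$.

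The factor $(z_i-z_j)^2$ therefore contributes at most $k_i+k_j$ to $w(\phi)$. Each of the $g$ fixed points contributes a further $2s$. Thus
\[
w(\phi)\leq(2g-1)s+2gs=(4g-1)s .
\]
The multiplicity of $\DD+\iota\DD$ at a point $q$ is the winding number of the projected boundary around $\pi(q)$. It equals $s$ on the regions meeting $F$. By Lemma~\ref{lem:diagram}(ii),
\[
2e(\DD)=e(\DD+\iota\DD)=(1-4g)s .
\]
The result follows from Lemma~\ref{lem:R}.
\end{proof}

For arbitrary generators, an estimate with bounded error will be enough.

\begin{lem}\label{lem:deep}
Let $\bz$ be a local generator and let $\bu$ be any generator with $\s(\bu)=\s(\bz\bv)$. Put $\mu=\gr(\bu)-\gr(\bz\bv)$. Then
\[
R(\bu)-R(\bz\bv)=S-(2g-1)s+O(1)=2\mu-s+O(1).
\]
\end{lem}

\begin{proof}
Let $\phi\in\pi_2(\bu,\bz\bv)$ avoid the basepoint and have domain $\DD$. The null-homologous cycle $\partial\DD$ is a short cycle plus a combination of attaching curves. The classes of these curves do not depend on $N$, and they are linearly independent because $Y_N$ is a rational homology sphere. By Lemma~\ref{lem:diagram}(i), the coefficients of $\partial\DD$ are $O(1)$.

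Any point $q$ over $|z|\leq2$ can be joined to $\iota(q)$ by a path which crosses the attaching curves $O(1)$ times. For $q\in F$, use a path in $F$. Otherwise lift a circle about the origin, which encloses an odd number of branch points. Hence the multiplicities of $\DD$ at $q$ and $\iota(q)$ differ by $O(1)$. Their sum is the winding number of the projected boundary around $\pi(q)$, which we compute by counting crossings with an outward ray. So over a point of depth $k$, the multiplicity of $\DD$ is
\[
\tfrac12\sum_j\min(k,k_j)+O(1).
\]
Both generators have $g$ points on local $\beta$ curves, and these have depth $T$. Together with Lemma~\ref{lem:diagram}(ii), this gives
\[
2e(\DD)=(1-4g)s+O(1),\qquad 2n_\bu(\DD)=S+s+gs+O(1),\qquad 2n_{\bz\bv}(\DD)=gs+O(1).
\]
By \eqref{eq:index}, $2\mu=S-(2g-2)s+O(1)$.

To compute $w(\phi)$, move the points along the spirals as in Lemma~\ref{lem:shallow}, and carry out the motions inside $\disk$ and the radial motions separately. The latter two contribute $O(1)$. Along the spirals, the factorization in that lemma shows that a pair $z_i,z_j$ contributes $2\min(k_i,k_j)+O(1)$. The pair formed by $z_j$ and a point on a $\beta$ segment contributes $2k_j+O(1)$. So $w(\phi)=S+2gs+O(1)$. Lemma~\ref{lem:R} now gives the first equality, and the formula for $\mu$ gives the second.
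\end{proof}

\subsection{The differential at the distinguished generators}

\begin{prop}\label{prop:diff}
For all sufficiently large $N$, the following hold.
\begin{enumerate}[(i)]
\item The chain $\widehat\partial(\bx\bv)$ is a multiple of $\by\bv$, and $\rho(\bx\bv)-\rho(\by\bv)=2m$. Also $\widehat\partial(\bw\bv)=0$.
\item Neither $\bx\bv$ nor $\bw\bv$ appears in $\widehat\partial\bu$ for any generator $\bu$.
\end{enumerate}
The statements about $\bw$ assume $m\geq2$.
\end{prop}

\begin{proof}[Proof of part (i)]
Let $\DD\geq0$ be a domain from $\bz\bv$ to a generator $\bu$, avoiding the basepoint. At $v_j$, two opposite quadrants belong to the base region. The oriented boundary of each of the other two arrives at $v_j$ along $\widehat a_j$ and leaves along $\widehat b_j$. So the sum of their multiplicities is the coefficient of $v_j$ in the zero-chain $\bu-\bz\bv$, which is at most zero. Hence all four multiplicities vanish, and $v_j\in\bu$.

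The part of $\partial\DD$ on $\widehat a_j$ is then a multiple of the whole curve which vanishes near $v_j$, so it is zero. The same holds for $\widehat b_j$. Thus $\DD$ is supported in $F$, and $\bu=\bz'\bv$ with $\bz'\sim\bz$. The statements about $\widehat\partial$ follow from Lemma~\ref{lem:local}.

Along the boundary of $\Pi^+$, a set of $2m$ points rotates through the angle $\pi/m$, and this contributes $2m-1$ to $w$. The projections of the $m$ stationary points in $\Pi^-$ are each encircled once, and each contributes $2$. The points $v_j$ are not encircled. Since $e(\Pi^+)=1-m$, Lemma~\ref{lem:R} gives
\[
R(\bx\bv)-R(\by\bv)=(4m-1)+2(1-m)=2m+1 .
\]
The Maslov index of $\Pi^+$ is $1$, so $\rho$ drops by $2m$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\bz$ be $\bx$ or $\bw$, and suppose that $\bz\bv$ appears in $\widehat\partial\bu$. Then $\mu=1$ and $R(\bu)-R(\bz\bv)\geq1$, so Lemma~\ref{lem:deep} gives $s=O(1)$. For large $N$ this forces $k_j<T$ for every $j$. The points of $\bu$ on the $\widehat b_j$ then lie in $F'$, and they occupy all the $\widehat a_j$. So $\bu=\bz'\bn$ for a local generator $\bz'$ and an outer generator $\bn$.

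By Lemma~\ref{lem:sep}, $\bz'\sim\bz$. Lemmas~\ref{lem:shallow} and~\ref{lem:local}, together with part (i), now give
\[
R(\bu)\leq R(\bz'\bv)\leq R(\bz\bv),
\]
which is a contradiction.
\end{proof}

\subsection{The support of Heegaard Floer homology}

Let $\s_N=\s(\bx\bv)\in\Spinc(Y_N)$. The knot $\gamma\subset Y_0$ bounds the genus $g$ surface $F'$. We show that the cancellation of $\bx$ against $\by$ removes its extreme knot Floer groups in $\s_0$.

\begin{prop}\label{prop:hfk}
The group $\HFK(\gamma,\s_0,j)$ vanishes for $|j|\geq g$.
\end{prop}

\begin{proof}
Cutting $Y_0$ along $F'$ leaves the two handlebodies glued along $F$. After compression along the local $\alpha$ curves, the $\alpha$ handlebody is a product $F'\times I$. This is because the disks bounded by the $\widehat a_j$ each meet $\gamma$ twice and cut it into a ball with one suture. The same holds for the $\beta$ handlebody. So $F$ and the local curves form a diagram for the sutured manifold $M$ complementary to $F'$.

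By Lemma~\ref{lem:local}, this diagram has no nonzero periodic domains. The $\Spinc$ summands of $SFH(M)$ correspond to equivalence classes of local generators. The summand of $\{\bx,\by\}$ vanishes, since the polygon $\Pi^+$ gives $\partial\bx=\pm\by$.

It remains to match $\Spinc$ structures. Identify $\Spinc(Y_0)$ with $H_1(Y_0)$ by means of the unique spin structure. Both conjugation and the deck transformation then act as $-1$. The deck transformation preserves $F'$ and its orientation. With \eqref{eq:conj}, this gives
\begin{equation}\label{eq:sym}
\HFK(\gamma,\ft,j)\cong\HFK(\gamma,-\ft,j)\cong\HFK(\gamma,\ft,-j).
\end{equation}
The map $f$ of Theorem~\ref{thm:juhasz} and the map $\bz\mapsto\s(\bz\bv)$ are affine over the same homomorphism. So they differ by a constant $\delta\in H_1(Y_0)$.

Let $Z\subset\Z/p$ be the set of values $\lambda(\s(\bz\bv))$, taken over those $\bz$ whose summand of $SFH(M)$ is nonzero. By Lemma~\ref{lem:sep}, $\lambda(\s_0)\notin Z$. Since $\iota$ preserves the diagram and fixes $\bv$, we have $Z=-Z$. The set $Z+\lambda(\delta)$ is the image under $\lambda$ of $\{\ft:\HFK(\gamma,\ft,g)\neq0\}$, so it too is invariant under $-1$, by \eqref{eq:sym}. Therefore $Z+2\lambda(\delta)=Z$.

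As $p$ is an odd prime and $|Z|<p$, either $Z$ is empty or $\lambda(\delta)=0$. In both cases $\HFK(\gamma,\s_0,g)=0$. The case $j=-g$ follows from \eqref{eq:sym}, and the groups with $|j|>g$ vanish by the genus bound.
\end{proof}

\subsection{Proofs of the main results}

For every local generator $\bz$, the generator $\bz\bv$ has $g$ points in $F$, and $\chi(F)+2g=1-2g$. So Lemma~\ref{lem:twist} gives
\begin{equation}\label{eq:far}
\big|\gr(\bz\bv)-d(Y_N,\s(\bz\bv))\big|\geq Ng(g-1)-O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ large and work over any field. By Proposition~\ref{prop:diff}(i), the differential of $\bx\bv$ lowers $\rho$ by at least $2m$, so $\bx\bv$ represents a class in $\Er_m$. If this class were zero, $\bx\bv$ would be the sum of a boundary and a chain of lower filtration level. Proposition~\ref{prop:diff}(ii) rules this out. So $\Er_m$ is nonzero in degree $\gr(\bx\bv)$.

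By Proposition~\ref{prop:hfk}, we can apply Lemma~\ref{lem:cone} with $b=g-1$. The support of $\HF(Y_N,\s_N)$ contains $d(Y_N,\s_N)$, so it lies within $N(g-1)(g-2)+O(1)$ of that number. By \eqref{eq:far}, its distance from $\gr(\bx\bv)$ is at least
\[
Ng(g-1)-N(g-1)(g-2)-O(1)=(6m-2)N-O(1).
\]
None of the constants depends on the field. This proves (i).

For large $N$ the distance is positive, so $\Er_m\neq\Er_\infty$. Hence some $d_k$ with $k\geq m$ is nonzero. By \eqref{eq:pages}, the same holds for the unreduced sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $K$ be a knot from Theorem~\ref{thm:main}, so that the ratio for $K$ is a number $c>1$. By \eqref{eq:pages}, the ratio for the connected sum of $r$ copies of $K$ is $c^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Proposition~\ref{prop:diff}, the generator $\bw\bv$ spans a direct summand of the filtered complex. So it gives a nonzero graded piece of $\HF(Y_N,\s(\bw\bv))$ at level $\rho(\bw\bv)$. This group is also nonzero in degree $d(Y_N,\s(\bw\bv))$. It therefore has a nonzero graded piece at level $\rho(\bu)$, for some generator $\bu$ of that degree and $\Spinc$ structure.

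Put $\mu=\gr(\bu)-\gr(\bw\bv)$. Since $S\leq(2g-1)s$ and $s\geq0$, Lemma~\ref{lem:deep} gives $R(\bu)-R(\bw\bv)\leq\min(0,2\mu)+O(1)$. Subtracting $\mu$ and using \eqref{eq:far}, we obtain
\[
\rho(\bw\bv)-\rho(\bu)\geq|\mu|-O(1)\geq3m(3m-1)N-O(1).\qedhere
\]
\end{proof}

\section{Future directions}

\subsection{The exact length}

Theorem~\ref{thm:main} bounds the length $k$ from below but does not determine it. The natural guess is that $d_m[\bx\bv]=\pm[\by\bv]\neq0$, so that every length occurs. We have not proved this. Our estimates allow $\by\bv$ to appear in the differentials of generators $\bx\bn$ with $\bn\neq\bv$, and such terms might remove $[\by\bv]$ on an earlier page.

\subsection{Bridge number}

In our examples the bound on the bridge number grows linearly with $m$, while two-bridge knots have no higher differentials \cite{et:2}. We do not know whether the page of collapse is bounded among knots of a fixed bridge number. If it is, then it gives a lower bound for the bridge number, and Theorem~\ref{thm:main} shows that this bound can grow at most linearly with the page.

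\end{document}
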